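# Adapted Wasserstein distance from a process with independent innovations, and the completion of Gaussian laws on any time set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the adapted 2-Wasserstein distance between a process with independent innovations (for example a Gaussian process or a Lévy-driven linear process) and an *arbitrary* square-integrable filtered process. Time may be discrete, continuous or mixed, and the state space may be infinite-dimensional. In the same generality we determine the completion of the Gaussian laws, which is described by a single rank inequality. We also prove an adapted Gelbrich inequality that needs no structural hypothesis, and show that the martingale difference condition of Gunasingam and Wong is necessary for their bound to hold against all Gaussian laws.

## 1. Previous results and what is new

Gunasingam and Wong [GW26, §3] study processes $X=a+L\epsilon$ and $Y=b+L'\epsilon$ with $T$ time steps. Here $L,L'$ are block lower triangular, and the filtration is generated by the $d$-dimensional Gaussian white noise $\epsilon$. Their main results are the formula
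$$\mathcal{AW}_2^2=\|a-b\|^2+\|L\|_{HS}^2+\|L'\|_{HS}^2-2\sum_{t=1}^T\|(L^\top L')_{t,t}\|_1,\tag{1}$$
its Procrustes form, and the fact that these processes form the $\mathcal{AW}_2$-completion of the Gaussian laws on $\mathbb R^{Td}$. Throughout, $\|\cdot\|_1$ is the trace norm. The best related results we know are the following.

* The nondegenerate case of (1) is in [GW25, AHP], and the filtered case was found independently in [ABGHP]. The paper [GMWW] rewrites (1) as a sum of squared Bures–Wasserstein distances and considers larger noises, still in discrete time.
* Jiang and Lim [JL] compute the distance in continuous time between two real, mean-square continuous Gaussian processes with their natural filtrations. They use canonical representations by continuous Gaussian martingales, of any multiplicity.
* Kang and Lim [KL] and Lim and Ooi [LO] find optimal Markovian and immersion couplings of two Lévy processes for the quadratic cost.

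In each of these, both processes are Gaussian or both are Lévy. The completion has been identified only for finitely many times and coordinates. We prove the following.

1. **Theorem 1** is an exact formula in which one process is arbitrary and the other need not be Gaussian.
2. **Theorem 2** is an unconditional Gelbrich inequality. Its equality case extends (1) and the Procrustes form to all filtered Gaussian processes.
3. **Theorem 3** identifies the completion of the Gaussian laws for every time set.
4. **Corollary 4** is a converse to the adapted Gelbrich theorem of [GW26, §7].

We use several existing ideas. Coupling driving noises instead of processes is the transfer principle of [JL]. Transport of Lévy measures is used in [KL]. Maximising the covariation of a martingale with Brownian motion underlies [BBHK]. For matrix-valued measures, the metric $\mathsf H$ below is, up to normalisation, the Hellinger distance of [MV].

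## 2. Setting and results

### Filtered processes

Let $H$ be a real separable Hilbert space. Let $P$ be a projection-valued measure on $\mathbb R$ with $P([0,1])=I$, and put $P_t=P((-\infty,t])$ and $P_{t-}=P((-\infty,t))$.

The main example is $H=L^2(m;\mathbb R^d)$, with $P(J)$ multiplication by $1_J$. Counting measure on $T$ points gives the setting of [GW26], with filtrations extended constantly between the points. Lebesgue measure gives continuous time. Unbounded time sets are included by an increasing change of time.

A *filtered process* $\mathbb X$ consists of:

* a completed Borel probability space $(\Omega,\mathcal F,\mathbb P)$, with $\Omega$ Polish;
* a complete right-continuous filtration $(\mathcal F_t)$, trivial for $t<0$, with $\mathcal F_1=\mathcal F$;
* an element $X\in L^2(\Omega;H)$ such that each $P_tX$ is $\mathcal F_t$-measurable.

A law on $H$ is regarded as a filtered process with its *natural filtration*, the usual augmentation of $\sigma(P_tX)$.

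Let $\mathbb Y$ be a second filtered process, with filtration $(\mathcal G_t)$. A coupling $\pi$ of the two probability spaces is *bicausal* if, for all $t$, $\mathcal F_1$ and $\mathcal G_t$ are independent given $\mathcal F_t$, and $\mathcal G_1$ and $\mathcal F_t$ are independent given $\mathcal G_t$. Put
$$\mathcal{AW}_2^2(\mathbb X,\mathbb Y)=\inf_{\pi\text{ bicausal}}\mathbb E_\pi\|X-Y\|^2 .$$
This is the distance used in [GW26] and [JL]. In continuous time it is also called the strict adapted Wasserstein distance.

The *prediction martingales* are the càdlàg $H$-valued martingales
$$M_t=\mathbb E[X|\mathcal F_t]-\mathbb EX,\qquad N_t=\mathbb E[Y|\mathcal G_t]-\mathbb EY .$$
They vanish for $t<0$. We start stochastic calculus at time $-1$, so a jump at $0$ is treated like any other.

We say that $\mathbb X$ has *independent innovations* if $M_t-M_s$ is independent of $\mathcal F_s$ for all $s<t$. If these increments are also Gaussian, $\mathbb X$ is *filtered Gaussian*. For example, $X_t=\int_0^tk(t,s)\,d\Lambda_s$ has independent innovations in the filtration of $\Lambda$ when $k$ is a deterministic square-integrable kernel and $\Lambda$ is a square-integrable Lévy process.

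Let $\mathcal S_+$ be the cone of positive trace-class operators on $H$. The *innovation measure* of any $\mathbb X$ is the $\mathcal S_+$-valued measure on $[0,1]$ determined by
$$\Gamma^X((s,t])=\operatorname{Cov}(M_t-M_s).$$
Since $P_t(M_1-M_t)=0$, it belongs to the set $\mathfrak I$ of $\mathcal S_+$-valued measures $\Gamma$ on $[0,1]$ with $\Gamma((t,1])P_t=0$ for all $t$.

### The distance formula

We use three static quantities.

* For $A,B\in\mathcal S_+$, put $\mathsf F(A,B)=\|A^{1/2}B^{1/2}\|_1$.
* For probability measures on $H$ with finite second moment, $\mathsf C(\alpha,\beta)$ is the supremum of $\int\langle x,y\rangle\,dq$ over their couplings $q$.
* For measures on $H_*=H\setminus\{0\}$ with finite second moment, $\mathsf C_\le(K,K')$ is the same supremum over measures $q$ on $H_*^2$ whose marginals are at most $K$ and $K'$.

Let $D$ be the countable set of atoms of $\operatorname{tr}\Gamma^X$, and let $\rho$ be its atomless part. Let $\langle\!\langle N^c\rangle\!\rangle$ be the operator bracket of the continuous martingale part of $N$, and let $\nu^N$ be the compensator of the jump measure of $N$. Write their $\rho$-absolutely continuous parts as
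$$c_s^N\,\rho(ds)\qquad\text{and}\qquad K^N_s(dy)\,\rho(ds).$$
Define $c^M$ and $K^M$ in the same way. Details are in Section 3.

**Theorem 1.** *Let $\mathbb X$ have independent innovations and let $\mathbb Y$ be any filtered process. Then an optimal bicausal coupling exists, and*
$$\mathcal{AW}_2^2(\mathbb X,\mathbb Y)=\|\mathbb EX-\mathbb EY\|^2+\mathbb E\|M_1\|^2+\mathbb E\|N_1\|^2-2\mathcal V,$$
*where*
$$\mathcal V=\mathbb E\int\big[\mathsf F(c^M_s,c^N_s)+\mathsf C_\le(K^M_s,K^N_s)\big]\rho(ds)+\sum_{r\in D}\mathbb E\,\mathsf C\big(\operatorname{Law}(\Delta M_r),\operatorname{Law}(\Delta N_r|\mathcal G_{r-})\big).$$

Here are two examples in $H=L^2[0,1]$, with the filtrations of the driving noises.

* Let $X_t=\int_0^tk(t,s)\,dB_s$, for instance a fractional Brownian motion. Let $Y$ be any square-integrable process adapted to a Brownian motion, and write $Y_t=\mathbb EY_t+\int_0^t\psi(t,s)\,dB_s$. Then
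$$\mathcal V=\mathbb E\int_0^1\Big|\int_s^1k(t,s)\psi(t,s)\,dt\Big|\,ds .$$
* Let $X,Y$ have deterministic kernels $k,l$ and be driven by compensated Poisson processes of rates $\alpha,\beta$. Then
$$\mathcal V=\min(\alpha,\beta)\int_0^1\Big(\int_s^1k(t,s)l(t,s)\,dt\Big)^+ds .$$

### Gaussian processes

Let $(G,Q)$ be another pair like $(H,P)$. A Hilbert–Schmidt operator $L:G\to H$ is *causal* if $L^*P_tH\subset Q_tG$ for all $t$. This is equivalent to $LQ(\cdot)L^*\in\mathfrak I$, because
$$\|Q((t,1])L^*P_th\|^2=\langle LQ((t,1])L^*P_th,P_th\rangle .$$
For causal $L$ and an isonormal process $W$ on $G$, define $\mathbb G(a,L)$ by
$$\langle X-a,h\rangle=W(L^*h),\qquad \mathcal F_t=\sigma(W(g):g\in Q_tG)\ \text{ (completed)}.$$
This filtration is right-continuous. Indeed, the variables $e^{W(g)-\|g\|^2/2}$ are total in $L^2$, and their conditional expectations $e^{W(Q_tg)-\|Q_tg\|^2/2}$ are right-continuous in $L^2$. Since $\langle M_t,h\rangle=W(Q_tL^*h)$, the process is filtered Gaussian, with innovation measure $LQ(\cdot)L^*$.

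For $\Gamma,\Gamma'\in\mathfrak I$ with densities $\gamma,\gamma'$ with respect to a common finite measure $\lambda$, put
$$\mathsf H^2(\Gamma,\Gamma')=\int\big[\operatorname{tr}\gamma_s+\operatorname{tr}\gamma'_s-2\mathsf F(\gamma_s,\gamma'_s)\big]\lambda(ds).$$
The integrand is the squared Bures–Wasserstein distance, so $\mathsf H$ is a metric. By homogeneity it does not depend on $\lambda$.

**Theorem 2.** *(a) For all filtered processes,*
$$\mathcal{AW}_2^2(\mathbb X,\mathbb Y)\ge\|\mathbb EX-\mathbb EY\|^2+\mathsf H^2(\Gamma^X,\Gamma^Y).$$
*Equality holds if both are filtered Gaussian.*

*(b) Let $G=L^2(\lambda;E)$ for a separable Hilbert space $E$, with $Q(J)$ multiplication by $1_J$. Let $L,L'$ be causal, with kernels $k_s,k'_s:E\to H$, so that $Lf=\int k_sf(s)\,\lambda(ds)$. Then*
$$\begin{aligned}\mathcal{AW}_2^2(\mathbb G(a,L),\mathbb G(b,L'))-\|a-b\|^2&=\|L\|_{HS}^2+\|L'\|_{HS}^2-2\int\|k_s^*k'_s\|_1\,d\lambda\\&=\inf_U\int\|k_s-k'_sU_s\|_{HS}^2\,d\lambda,\end{aligned}$$
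*where $U$ ranges over strongly measurable families of orthogonal operators on $E$.*

With ranks taking values in $\{0,1,\dots,\infty\}$, define
$$\mathfrak I_0=\{\Gamma\in\mathfrak I:\ \operatorname{rank}\Gamma([s,t))\le\operatorname{rank}P([s,t))\ \text{ for all real }s<t\}.$$

**Theorem 3.** *(a) The map $\mathbb X\mapsto(\mathbb EX,\Gamma^X)$ is an isometry from the filtered Gaussian processes, modulo zero distance, onto $H\times\mathfrak I$. This space is complete.*

*(b) The completion of the Gaussian laws on $H$, with their natural filtrations, is $H\times\mathfrak I_0$.*

*(c) For $H=L^2([0,1];\mathbb R^d)$, the completion consists of all filtered Gaussian processes. Gaussian laws with $C^\infty$ paths are dense in it.*

For $H=\mathbb R^{Td}$, the rank inequality says that $\Gamma$ lives on the $T$ time points and that $\operatorname{rank}\Gamma\{t\}\le d$. Thus (b) recovers the completion theorem of [GW26]. By (c), this bound on the noise dimension disappears in continuous time, even when $d=1$.

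Finally, let $Y\sim\mu$ on $\mathbb R^{Td}$ have mean $a$ and covariance $A$. Let $L$ be the minimal Cholesky factor of [GW26]: $LL^\top=A$, $L$ is lower triangular with nonnegative diagonal, and a column vanishes whenever its diagonal entry does. There is a unique random vector $\epsilon$, vanishing at the indices of the zero columns, with $Y-a=L\epsilon$. The *martingale difference condition* is that $\mathbb E[\epsilon_t|Y_1,\dots,Y_{t-1}]=0$ for all $t$.

**Corollary 4.** *The inequality $\mathcal{AW}_2(\mu,\nu)\ge\mathcal{AW}_2(\mathcal N(a,A),\nu)$ holds for every Gaussian law $\nu$ if and only if $\mu$ satisfies the martingale difference condition.*

The "if" direction is in [GW26, §7]. The converse is new.

## 3. Preliminaries

We use the general theory of martingales and random measures in [JS], and the following facts.

**(S1)** Square-integrable $H$-valued martingales starting at zero satisfy
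$$\mathbb E\langle M_1,N_1\rangle=\mathbb E\operatorname{tr}\langle\!\langle M^c,N^c\rangle\!\rangle_1+\mathbb E\sum_s\langle\Delta M_s,\Delta N_s\rangle .$$
This follows from [JS, I.4.52], applied coordinatewise.

**(S2)** A finite-dimensional semimartingale starting at zero has increments independent of the past if and only if its characteristics are deterministic. They then determine its law [JS, II.4.15]. For a martingale, the characteristics are determined by the continuous bracket and the jump compensator.

**(S3)** On Polish spaces, for a continuous nonnegative cost, optimal couplings can be chosen measurably in the marginals [V, Corollary 5.22].

**(S4)** On a separable Hilbert space, $\mathsf C(\mathcal N(0,A),\mathcal N(0,B))=\mathsf F(A,B)$ [G].

### Operator facts

For $A,B\in\mathcal S_+$,
$$\begin{pmatrix}A&Z\\Z^*&B\end{pmatrix}\ge0\quad\Longrightarrow\quad\operatorname{tr}Z\le\mathsf F(A,B),\tag{2}$$
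because $Z=A^{1/2}RB^{1/2}$ for a contraction $R$. For Hilbert–Schmidt operators $k,l:E\to H$,
$$\mathsf F(kk^*,ll^*)=\|k^*l\|_1=\sup_{U\text{ orthogonal}}\operatorname{tr}(k^*lU).\tag{3}$$
The first equality follows from polar decomposition. For the second, choose $U$ to match the first $n$ pairs of singular vectors and let $n$ grow. The supremum is attained if $\dim E<\infty$.

### Bicausality

For $f\in L^2(\mathcal F_1)$ and $g\in L^2(\mathcal G_1)$, put $f_t=\mathbb E[f|\mathcal F_t]$ and $g_t=\mathbb E[g|\mathcal G_t]$. The two conditional independences say that $\mathbb E_\pi[fg_t]=\mathbb E_\pi[f_tg_t]$ and $\mathbb E_\pi[f_tg]=\mathbb E_\pi[f_tg_t]$. Hence $\pi$ is bicausal if and only if
$$\mathbb E_\pi[f_t\,g]=\mathbb E_\pi[f\,g_t]\qquad\text{for all }f,g,t.\tag{4}$$
Condition (4) is preserved under composition of couplings, which gives the triangle inequality.

The set of couplings is weakly compact. On it, $\pi\mapsto\mathbb E_\pi[fg]$ is continuous, by $L^2$ approximation of $f$ and $g$ with bounded continuous functions. So the bicausal couplings form a compact set on which the cost is continuous, and an optimiser exists.

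Under a bicausal coupling, the martingales of either filtration remain martingales for the usual augmentation of $(\mathcal F_t\vee\mathcal G_t)$. Consequently their continuous parts, brackets and jump compensators are unchanged.

### Characteristics

The compensator of $\|N\|^2$ is
$$\langle N\rangle=\operatorname{tr}\langle\!\langle N^c\rangle\!\rangle+\|y\|^2*\nu^N .$$
Take a predictable density $z$ of $\rho$ with respect to $\rho+d\langle N\rangle$ [JS, I.3.13], and put
$$S=\{(\omega,s):z_s(\omega)>0,\ s\notin D\}.$$
Almost surely, $S$ carries $\rho$ and $1_S\,d\langle N\rangle\ll\rho$. Disintegration gives predictable $c^N$ and $K^N$, vanishing off $S$, with
$$1_S\,d\langle\!\langle N^c\rangle\!\rangle=c^N_s\rho(ds),\qquad 1_S\,\nu^N(ds,dy)=K^N_s(dy)\rho(ds).$$

Suppose $\mathbb X$ has independent innovations. Then $d\langle M\rangle=d\operatorname{tr}\Gamma^X$, so for $M$ the corresponding set can be taken to be $\{s\notin D\}$. Applying (S2) to finite-dimensional projections of $M$ and passing to the limit shows that $c^M$ and $K^M$ can be taken deterministic.

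### Finite approximation

Fix an orthonormal basis of $H$, and let $\Pi_n$ project onto the first $n$ coordinates. Obtain $\phi_n(x)$ from $\Pi_nx$ by clipping each coordinate to $[-n,n]$ and rounding it towards zero to a multiple of $1/n$. Then $\phi_n$ has finite range and vanishes near $0$. Also $\|\phi_n(x)\|\le\|x\|$ and $\phi_n(x)\to x$.

Let $x_1,\dots,x_k$ be the nonzero values of $\phi_n$. Let $\mathsf C_n(K,K')$ be the maximum of $\sum q_{ij}\langle x_i,x_j\rangle$ subject to
$$q_{ij}\ge0,\qquad\sum_jq_{ij}\le K(\phi_n=x_i),\qquad\sum_iq_{ij}\le K'(\phi_n=x_j).\tag{5}$$
We claim that
$$\mathsf C_n(K,K')\to\mathsf C_\le(K,K'),\qquad\mathsf F(\Pi_nA\Pi_n,\Pi_nB\Pi_n)\to\mathsf F(A,B).\tag{6}$$

A measure $q$ admissible for $\mathsf C_\le$ gives a solution of (5) by pushing forward. Conversely, every solution arises in this way, from $\sum q_{ij}K(\cdot|\phi_n=x_i)\otimes K'(\cdot|\phi_n=x_j)$. By Cauchy–Schwarz, therefore,
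$$|\mathsf C_n-\mathsf C_\le|\le\|\phi_n-\mathrm{id}\|_{L^2(K)}\|\mathrm{id}\|_{L^2(K')}+\|\mathrm{id}\|_{L^2(K)}\|\phi_n-\mathrm{id}\|_{L^2(K')}\to0 .$$
This also proves that $\mathsf C_\le$ is measurable. By (3), the second sequence in (6) equals $\|A^{1/2}\Pi_nB^{1/2}\|_1$, which converges to $\mathsf F(A,B)$.

The terms in (6) are nonnegative and bounded by half the sum of the two second moments, or of the two traces. So dominated convergence applies to them below.

## 4. Proof of Theorem 1

After expanding the square, it remains to show that
$$\sup_{\pi\text{ bicausal}}\mathbb E_\pi\langle M_1,N_1\rangle=\mathcal V .$$

### Upper bound

Fix a bicausal $\pi$ and apply (S1) in the joint filtration. There are three contributions.

*Continuous parts.* The bracket of $(M^c,N^c)$ is pathwise a measure with values in the positive operators on $H\oplus H$. Its first diagonal block is $c^M\rho$, so by positivity its off-diagonal block vanishes on $\rho$-null sets. The density of its $\rho$-absolutely continuous part is positive, with diagonal blocks $c^M$ and $c^N$. By (2),
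$$\operatorname{tr}\langle\!\langle M^c,N^c\rangle\!\rangle_1\le\int\mathsf F(c^M_s,c^N_s)\,\rho(ds).$$

*Jumps outside $D$.* Let $\bar\nu$ be the compensator of
$$\sum_{s\notin D}1_{\{\Delta M_s\ne0,\ \Delta N_s\ne0\}}\,\delta_{(s,\Delta M_s,\Delta N_s)}.$$
Compensation preserves order. So the $(s,x)$-marginal of $\bar\nu$ is at most $K^M_s(dx)\rho(ds)$, and its $(s,y)$-marginal is at most $\nu^N$.

The first bound shows that $\bar\nu=q_s(dx,dy)\rho(ds)$ for a kernel $q$. In particular $\bar\nu$ is carried by $S$. The marginals of $q_s$ are therefore at most $K^M_s$ and $K^N_s$, almost everywhere. Hence
$$\mathbb E\sum_{s\notin D}\langle\Delta M_s,\Delta N_s\rangle=\mathbb E\int\langle x,y\rangle\,d\bar\nu\le\mathbb E\int\mathsf C_\le(K^M_s,K^N_s)\,\rho(ds).$$

*Jumps at $r\in D$.* For $s<r$, the variable $\Delta M_r$ is independent of $\mathcal F_s$, and hence of $\mathcal G_s$ by bicausality. So it is independent of $\mathcal G_{r-}$. Conditioning on $\mathcal G_{r-}$ bounds $\mathbb E\langle\Delta M_r,\Delta N_r\rangle$ by the corresponding summand of $\mathcal V$.

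Adding the three bounds gives $\mathbb E_\pi\langle M_1,N_1\rangle\le\mathcal V$.

### Lower bound

We approximate $M$ by a simpler martingale $Z$, build a copy $Z'$ that is well correlated with $N$, and glue the two spaces along $Z=Z'$.

**Step 1: approximation.** Fix $n$ and write $\Pi=\Pi_n$ and $\phi=\phi_n$. Put
$$\alpha_i(s)=K^M_s(\phi=x_i),\qquad\beta_j(s)=K^N_s(\phi=x_j).$$
These are integrable for $\rho$ and $\mathbb P\otimes\rho$ respectively, because $\phi$ vanishes near $0$. Let $\xi^i_t$ count the times $s\le t$ with $s\notin D$ and $\phi(\Delta M_s)=x_i$. Set
$$Z_t=\Pi M^c_t+\sum_ix_i\Big(\xi^i_t-\int_0^t\alpha_i\,d\rho\Big)+\sum_{r\in D,\ r\le t}\Pi\Delta M_r .$$
The last sum converges as a series of orthogonal square-integrable martingales. The martingale $Z$ has continuous bracket $\Pi c^M\Pi\,\rho$ and jump compensator
$$\sum_i\alpha_i(s)\rho(ds)\otimes\delta_{x_i}+\sum_{r\in D}\delta_r\otimes\operatorname{Law}(\Pi\Delta M_r)|_{H_*}.\tag{7}$$
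Both are deterministic. By (S1),
$$\mathbb E\|M_1-Z_1\|^2=\int\Big[\operatorname{tr}((I-\Pi)c^M_s)+\|\mathrm{id}-\phi\|^2_{L^2(K^M_s)}\Big]\rho(ds)+\sum_{r\in D}\mathbb E\|(I-\Pi)\Delta M_r\|^2.\tag{8}$$
This tends to zero as $n\to\infty$.

**Step 2: an extension of the space of $\mathbb Y$.** Let $\tau_1,\tau_2,\dots$ be the successive times in $S$ at which $\phi(\Delta N)\ne0$. There are finitely many on each path, and we set the remaining $\tau_l$ equal to $\infty$. For finite $\tau_l$, define $j_l$ by $\phi(\Delta N_{\tau_l})=x_{j_l}$.

Adjoin the following objects, independent of each other and of $\mathcal G_1$:

* a continuous Gaussian martingale $B$ in $\Pi H$, with bracket $\rho([0,t])I$;
* a Poisson random measure $p$ with points $(s,i,u)$, $u\in[0,1]$, and intensity $\alpha_i(s)\rho(ds)\,du$;
* uniform variables $U_l$ for $l\ge1$, and $V_r$ for $r\in D$.

Let $(\bar{\mathcal G}_t)$ be the smallest complete right-continuous filtration containing $(\mathcal G_t)$ to which $B$, $p$, $U_l1_{[\tau_l,\infty)}$ and $V_r1_{[r,\infty)}$ are adapted. It has three properties.

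(i) All $(\mathcal G_t)$-martingales and $B$ remain martingales, and $p$ keeps its compensator. In each case, $(\bar{\mathcal G}_t)$ lies between the original filtration and its augmented enlargement by an independent $\sigma$-field.

(ii) The measure $\sum_{\tau_l<\infty}\delta_{(\tau_l,j_l,U_l)}$ has compensator $\beta_j(s)\rho(ds)\,du$. Indeed, $\bar{\mathcal G}_{\tau_l-}$ is contained in the completed $\sigma$-field generated by $\mathcal G_1$ and the adjoined objects other than $U_l$. So for predictable $w\ge0$ we may integrate out $U_l$, and then use (i):
$$\mathbb E\sum_{\tau_l<\infty}w(\tau_l,j_l,U_l)=\mathbb E\sum_{\tau_l<\infty}\int_0^1w(\tau_l,j_l,u)\,du=\mathbb E\sum_j\iint w(s,j,u)\beta_j(s)\,\rho(ds)\,du .$$

(iii) Given $\bar{\mathcal G}_{r-}$, the pair $(\Delta N_r,V_r)$ has law $\operatorname{Law}(\Delta N_r|\mathcal G_{r-})\otimes\mathrm{Leb}$. This holds because $\bar{\mathcal G}_{r-}$ is contained in the completed $\sigma$-field generated by $\mathcal G_{r-}$ and the adjoined objects other than $V_r$.

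**Step 3: a copy of $Z$.** We build its three parts separately.

*Continuous part.* On $\Pi H$ put $\sigma=(\Pi c^M\Pi)^{1/2}$ and $\kappa=(\Pi c^N\Pi)^{1/2}$. Let $\kappa^+$ be the pseudoinverse of $\kappa$. The martingale
$$\tilde B=\int\kappa^+\,d(\Pi N^c)+\int(I-\kappa^+\kappa)\,dB$$
has bracket $I\rho$, and its cross bracket with $\Pi N^c$ is $\kappa\rho$. By (3) and measurable selection, there is a predictable orthogonal matrix $O$ with $\operatorname{tr}(\sigma O\kappa)=\mathsf F(\sigma^2,\kappa^2)$. Put $Z'^c=\int\sigma O\,d\tilde B$. Its bracket is $\Pi c^M\Pi\,\rho$, and
$$\operatorname{tr}\langle\!\langle Z'^c,N^c\rangle\!\rangle_1=\int\mathsf F(\Pi c^M\Pi,\Pi c^N\Pi)\,d\rho .$$

*Jumps outside $D$.* Choose a predictable maximiser $q_{ij}(s)$ of the finite linear program (5) for $(K^M_s,K^N_s)$. Using $U_l$, give the time $\tau_l$ the label $i$ with probability $q_{ij_l}(\tau_l)/\beta_{j_l}(\tau_l)$, where $0/0=0$. With the remaining probability it gets no label.

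Let $\xi'^i$ count the times labelled $i$, together with the points $(s,i,u)$ of $p$ that satisfy $u\alpha_i(s)>\sum_jq_{ij}(s)$. By (i) and (ii), its compensator has $\rho$-density
$$\sum_jq_{ij}+\Big(\alpha_i-\sum_jq_{ij}\Big)=\alpha_i .$$
Since $\rho$ is atomless, the times of $p$ are almost surely distinct, and they avoid $D$ and the jump times of $N$. So the $\xi'^i$ never jump together and never jump in $D$.

*Jumps at $r\in D$.* By (S3), choose a $\mathcal G_{r-}$-measurable optimal quadratic coupling of $\operatorname{Law}(\Delta M_r)$ and $\operatorname{Law}(\Delta N_r|\mathcal G_{r-})$. Use $V_r$ to sample its first coordinate $\zeta_r$, given that the second equals $\Delta N_r$. By (iii), $\zeta_r$ is independent of $\bar{\mathcal G}_{r-}$ and has the law of $\Delta M_r$. Moreover, $\mathbb E\langle\zeta_r,\Delta N_r\rangle$ is the corresponding summand of $\mathcal V$.

Now put
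$$Z'_t=Z'^c_t+\sum_ix_i\Big(\xi'^i_t-\int_0^t\alpha_i\,d\rho\Big)+\sum_{r\in D,\ r\le t}\Pi\zeta_r .$$
This martingale has the same continuous bracket as $Z$, and its jump compensator is (7). By (S2), $Z$ and $Z'$ have the same law $\vartheta$. Their increments after time $t$ are independent of $\mathcal F_t$ and of $\bar{\mathcal G}_t$ respectively.

By (S1) and (ii),
$$\mathbb E\langle Z'_1,N_1\rangle=\mathbb E\int\big[\mathsf F(\Pi c^M\Pi,\Pi c^N\Pi)+\mathsf C_n(K^M,K^N)\big]d\rho+\sum_{r\in D}\mathbb E\langle\Pi\zeta_r,\Delta N_r\rangle+e_n,$$
where $e_n=\mathbb E\sum_{s\notin D}\langle\Delta Z'_s,\Delta N_s-\phi(\Delta N_s)\rangle$. By Cauchy–Schwarz and dominated convergence,
$$e_n^2\le\mathbb E\|M_1\|^2\cdot\mathbb E\sum_s\|\Delta N_s-\phi_n(\Delta N_s)\|^2\to0 .$$
Removing $\Pi$ from the sum over $D$ also makes a vanishing error, by Cauchy–Schwarz and (8). Together with (6), this gives
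$$\mathbb E\langle Z'_1,N_1\rangle\to\mathcal V.\tag{9}$$

**Step 4: gluing.** Couple the space of $\mathbb X$ with the extended space so that $Z=Z'$ and the two spaces are conditionally independent given this path. Let $\pi$ be the induced coupling of $\mathbb X$ and $\mathbb Y$. We check (4).

Define $\hat f,\hat g\in L^2(\vartheta)$ by $\hat f(Z)=\mathbb E[f|Z]$ and $\hat g(Z')=\mathbb E[g|Z']$. Then $\mathbb E_\pi[fg]=\langle\hat f,\hat g\rangle$. Let $R_t$ be conditional expectation in $L^2(\vartheta)$ given the path up to time $t$.

Independence of increments gives $\mathbb E[h(Z)|\mathcal F_t]=(R_th)(Z)$ for all $h\in L^2(\vartheta)$. Taking adjoints gives $\widehat{f_t}=R_t\hat f$. By (i), $\mathbb E[g|\bar{\mathcal G}_t]=g_t$, so the same argument gives $\widehat{g_t}=R_t\hat g$. Thus
$$\mathbb E_\pi[f_tg]=\langle R_t\hat f,\hat g\rangle=\langle\hat f,R_t\hat g\rangle=\mathbb E_\pi[fg_t],$$
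and $\pi$ is bicausal. Finally, by (8) and (9),
$$\mathbb E_\pi\langle M_1,N_1\rangle\ge\mathbb E\langle Z'_1,N_1\rangle-\|M_1-Z_1\|_{L^2}\|N_1\|_{L^2}\to\mathcal V.\qquad\blacksquare$$

## 5. Proof of Theorem 2

(a) Under a bicausal coupling, $(M,N)$ is a martingale in $H\oplus H$. The covariances of its increments define a positive operator-valued measure. Its density with respect to $\lambda=\operatorname{tr}\Gamma^X+\operatorname{tr}\Gamma^Y$ has as diagonal blocks the densities $\gamma,\gamma'$ of $\Gamma^X,\Gamma^Y$. By (2),
$$\mathbb E\langle M_1,N_1\rangle\le\int\mathsf F(\gamma_s,\gamma'_s)\,\lambda(ds),$$
which proves the inequality.

Suppose both processes are filtered Gaussian. Remove from $M$ and $N$ their jumps at the atoms of $\Gamma^X$ and $\Gamma^Y$ respectively. Each coordinate of what remains is a stochastically continuous Gaussian process with independent increments, so it has no jumps.

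Thus $K^M=K^N=0$, and the continuous brackets are the atomless parts of $\Gamma^X$ and $\Gamma^Y$. Also $\Delta M_r\sim\mathcal N(0,\Gamma^X\{r\})$, while $\Delta N_r\sim\mathcal N(0,\Gamma^Y\{r\})$ is independent of $\mathcal G_{r-}$. By (S4) and the homogeneity of $\mathsf F$, we get $\mathcal V=\int\mathsf F(\gamma,\gamma')\,d\lambda$. Theorem 1 now gives equality.

(b) The densities are $k_sk_s^*$ and $k'_sk_s'^*$, so the first equality follows from (a) and (3). For the second, expand the square and use (3) pointwise. A measurable $\varepsilon$-optimal $U_s$ is obtained by taking the first suitable member of a fixed strongly dense sequence of orthogonal operators. $\blacksquare$

## 6. Proof of Theorem 3

### Realisation and completeness

Let $\Gamma=\gamma\lambda\in\mathfrak I$. The operator $L:L^2(\lambda;H)\to H$ with kernel $\gamma^{1/2}$ is Hilbert–Schmidt and satisfies $LQ(\cdot)L^*=\Gamma$. So it is causal, and $\mathbb G(a,L)$ realises $(a,\Gamma)$. The isometry statement is Theorem 2(a).

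Let $(\Gamma_n)$ be Cauchy in $\mathfrak I$. Choose a common dominating measure $\lambda$, and pass to a subsequence with $\mathsf H(\Gamma_n,\Gamma_{n+1})<2^{-n}$. By Theorem 2(b) we can recursively choose operators $L_n$, with kernels $\gamma_n^{1/2}U_n$, such that $\|L_n-L_{n+1}\|_{HS}<2^{-n}$.

Let $L$ be their limit and put $\Gamma=LQ(\cdot)L^*$. Then $L$ is causal and $\mathsf H(\Gamma_n,\Gamma)\le\|L_n-L\|_{HS}\to0$. This proves (a).

Moreover, $\Gamma_n(J)\to\Gamma(J)$ in trace norm for every Borel set $J$. Rank is lower semicontinuous, so $\mathfrak I_0$ is complete as well.

### Canonical operators

Following the terminology of Lévy and Hida, call a causal operator $L$ *canonical* if
$$\overline{L^*P_{u-}H}=Q_{u-}G\qquad\text{for all }u.\tag{10}$$
By left-continuity it suffices to check rational $u$. If (10) holds, the filtration of $\mathbb G(a,L)$ is its natural filtration. Its innovation measure is then that of the law $\mathcal N(a,LL^*)$.

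Every Gaussian law $\mathcal N(a,A)$ has such a representation. Take $G=\overline{A^{1/2}H}$, $L=A^{1/2}|_G$ and $W(A^{1/2}h)=\langle X-a,h\rangle$. The subspaces on the left of (10) are increasing and left-continuous, so they define $Q$.

Since $P_{t-}H=P_{s-}H\oplus P([s,t))H$, condition (10) implies
$$\operatorname{rank}Q([s,t))\le\operatorname{rank}P([s,t))\qquad\text{for all }s<t.\tag{11}$$
Hence the innovation measure of every Gaussian law lies in $\mathfrak I_0$. Density will follow from a strong converse.

**Proposition 5.** *If $(G,Q)$ satisfies (11), the canonical operators form a dense $G_\delta$ set in the Hilbert space of causal Hilbert–Schmidt operators $G\to H$.*

We first note a consequence of (11).

**(F)** If $P([s,u))$ has finite rank, then on $[s,u)$ the measure $P$ is carried by finitely many points $t_1<\dots<t_m$. On that interval $Q$ is carried by the same points, and $\operatorname{rank}Q\{t_i\}\le\operatorname{rank}P\{t_i\}$.

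To see this, apply (11) to half-open intervals that avoid these points, and then to short intervals $[t_i,t_i+\varepsilon)$. The same argument applies to any $\Gamma\in\mathfrak I_0$ in place of $Q$.

*Proof of Proposition 5.* For $u\in\mathbb R$, $g\in Q_{u-}G$ and $\varepsilon>0$, the set
$$\mathcal O=\{L\text{ causal}:\operatorname{dist}(g,L^*P_{u-}H)<\varepsilon\}$$
is open. The canonical operators are the intersection of countably many such sets. By Baire's theorem it suffices to show that $\mathcal O$ is dense. Fix a causal $L$ and $\delta>0$.

*Step 1: splitting time.* There are $r<s\le u$ such that:

* $P([s,u))$ has finite rank;
* either $Q_r=0$ or $P([r,s))$ has infinite rank;
* $\|Q((r,s))g\|<\varepsilon/2$ and $\|LQ((r,s))\|_{HS}<\delta$.

If $P_{u-}$ has finite rank, take $r<s<\min(0,u)$. Otherwise let
$$v=\inf\{s\le u:\operatorname{rank}P([s,u))<\infty\}\in[0,u].$$
If $P([v,u))$ has finite rank, take $s=v$ and let $r\uparrow v$. If not, take $r=v$ and let $s\downarrow v$. In both cases the first two conditions hold. The open intervals $(r,s)$ decrease to the empty set, so the third condition holds eventually.

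*Step 2: the finite part.* Let $t_i$ be the points given by (F). Choose isometries $V_i:Q\{t_i\}G\to P\{t_i\}H$, extended by zero, and put
$$L_1=L\big(I-Q((r,s))\big)+\eta\sum_iV_i .$$
This operator is causal. For all sufficiently small $\eta>0$ we have $\|L_1-L\|_{HS}<2\delta$, and each operator
$$Q\{t_i\}L_1^*V_i=Q\{t_i\}L^*V_i+\eta I$$
is invertible on the finite-dimensional space $Q\{t_i\}G$.

So the compression of $L_1^*$ to $[s,u)$ is a finite block triangular matrix with surjective diagonal blocks. Back substitution gives $h\in P([s,u))H$ with
$$Q([s,u))L_1^*h=Q([s,u))g .$$
Since $L_1^*h\in Q_{u-}G$ and $Q((r,s))L_1^*=0$, we have
$$g-L_1^*h=Q((r,s))g+g'\qquad\text{for some }g'\in Q_rG .$$

*Step 3: the infinite part.* If $g'=0$, then $L_1\in\mathcal O$. Otherwise $Q_r\neq0$, so $P([r,s))$ has infinite rank. Put $\theta=\delta/\|g'\|$. Since $L_1^*$ is compact, there is a unit vector $e\in P([r,s))H$ with $\|L_1^*e\|<\theta\varepsilon/2$. Define
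$$L_2=L_1+\theta\langle g',\cdot\rangle e .$$
This operator is causal, because $P_te=0$ for $t<r$ and $g'\in Q_tG$ for $t\ge r$. Since $e\perp h$,
$$g-L_2^*(h+e/\theta)=Q((r,s))g-L_1^*e/\theta ,$$
which has norm less than $\varepsilon$. Thus $L_2\in\mathcal O$ and $\|L_2-L\|_{HS}<3\delta$. $\blacksquare$

### Proof of (b)

Let $\Gamma=\gamma\lambda\in\mathfrak I_0$. Let $G\subset L^2(\lambda;H)$ be the closed span of the functions $1_J\gamma^{1/2}h$, for Borel $J$ and $h\in H$. Let $Q(J)$ be multiplication by $1_J$, and define $L$ by $L^*h=\gamma^{1/2}h$. Then $LQ(\cdot)L^*=\Gamma$.

By construction, $Q(J)=0$ whenever $\Gamma(J)=0$, and $\operatorname{rank}Q\{t\}=\operatorname{rank}\Gamma\{t\}$. Applying (F) to $\Gamma$ proves (11) whenever its right side is finite. Otherwise (11) is trivial.

Proposition 5 gives canonical operators $L_n\to L$. The identity coupling is bicausal, so
$$\mathcal{AW}_2\big(\mathcal N(a,L_nL_n^*),\mathbb G(a,L)\big)=\mathcal{AW}_2\big(\mathbb G(a,L_n),\mathbb G(a,L)\big)\le\|L_n-L\|_{HS}\to0 .$$
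The Gaussian laws are therefore dense in the complete space $H\times\mathfrak I_0$.

### Proof of (c)

Here $P([s,t))$ has infinite rank whenever $[s,t)$ meets $[0,1)$. Every $\Gamma\in\mathfrak I$ satisfies $\Gamma\{1\}=\Gamma\{1\}P_{1-}=0$. Hence $\mathfrak I_0=\mathfrak I$.

Let $\varphi_\delta$ be a smooth probability density supported on $[0,\delta]$ and positive on $(0,\delta)$. Put
$$\Phi_\delta f(t)=\int_0^t\varphi_\delta(t-s)f(s)\,ds .$$
Titchmarsh's convolution theorem [T] says that the left endpoints of supports add under convolution. So $P_u\Phi_\delta$ is injective on $P_uH$, and therefore $\Phi_\delta^*P_uH$ is a dense subspace of $P_uH$.

It follows that $\Phi_\delta L$ is canonical whenever $L$ is. The law of $\mathbb G(\Phi_\delta a,\Phi_\delta L)$ is carried by smooth paths. As $\delta\downarrow0$, we have $\Phi_\delta a\to a$, and $\Phi_\delta L\to L$ in Hilbert–Schmidt norm. Together with (b), this proves (c). $\blacksquare$

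## 7. Proof of Corollary 4

Label the times $1,\dots,T$, and let $L_t$ be the $t$-th block column of $L$. Restricted to its nonzero columns, $L$ is canonical. So $\mathcal N(a,A)$ has innovation measure $\sum_tL_tL_t^\top\delta_t$.

Suppose the martingale difference condition holds. The vector $\epsilon$ is adapted, so $\Delta N_t=L_t\epsilon_t$. Its coordinates at the nonzero columns have identity covariance. Hence $\mu$ has the same innovation measure as $\mathcal N(a,A)$, and Theorem 2(a) gives the inequality.

Conversely, suppose the inequality holds for every Gaussian law. Fix $t$, and let $H_t$ be the space of paths vanishing before time $t$. It contains $\Delta N_t$ and the range of $L_t$. Take any $v\in H_t$ with $L_t^\top v=0$.

The measure $vv^\top\delta_t$ lies in $\mathfrak I_0$. By Theorem 3(b) and the triangle inequality, the assumed inequality also holds against the filtered Gaussian process with this innovation measure. Apply Theorem 1 to both sides and cancel the equal means and variances. This gives
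$$\mathbb E\,\mathsf C\big(\mathcal N(0,vv^\top),\operatorname{Law}(\Delta N_t|\mathcal G_{t-})\big)\le\mathsf F(vv^\top,L_tL_t^\top)=0 .$$

The quantity $\mathsf C(\mathcal N(0,vv^\top),\beta)$ is the covariance of the comonotone coupling of a standard normal variable with $\langle v,y\rangle$, where $y\sim\beta$. It is strictly positive unless $\langle v,y\rangle$ is $\beta$-almost surely constant. Since $\Delta N_t$ is conditionally centred, $\langle v,\Delta N_t\rangle=0$ almost surely.

Letting $v$ run through a basis of $H_t\cap\ker L_t^\top$ shows that $\Delta N_t$ lies in the range of $L_t$. Write $\Delta N_t=L_t\xi_t$, where $\xi_t$ is a linear function of $\Delta N_t$ that vanishes at the indices of the zero columns. Then $(\xi_t)$ is a martingale difference sequence and $Y-a=L\xi$. By uniqueness, $\xi=\epsilon$. $\blacksquare$

## References

[ABGHP] B. Acciaio, D. Bartl, A. Grass, S. Hou, G. Pammer, *The geometry of the adapted Bures–Wasserstein space*, arXiv:2602.00623.

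[AHP] B. Acciaio, S. Hou, G. Pammer, *Entropic adapted Wasserstein distance on Gaussians*, Electron. Commun. Probab. 30 (2025).

[BBHK] J. Backhoff-Veraguas, M. Beiglböck, M. Huesmann, S. Källblad, *Martingale Benamou–Brenier: a probabilistic perspective*, Ann. Probab. 48 (2020).

[G] M. Gelbrich, *On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces*, Math. Nachr. 147 (1990).

[GMWW] M. Gunasingam, F. Mattesini, J. Wiesel, T.-K. L. Wong, *Adapted Wasserstein barycenters of Gaussian processes*, arXiv:2604.22453.

[GW25] M. Gunasingam, T.-K. L. Wong, *Adapted optimal transport between Gaussian processes in discrete time*, Electron. Commun. Probab. 30 (2025).

[GW26] M. Gunasingam, T.-K. L. Wong, *Adapted optimal transport between filtered Gaussian processes*, arXiv:2604.22159.

[JL] Y. Jiang, F. R. Lim, *A transfer principle for computing the adapted Wasserstein distance between stochastic processes*, arXiv:2505.21337.

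[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[KL] W. Y. Kang, T. S. Lim, *On optimal Markovian couplings of Lévy processes*, arXiv:2509.23086.

[LO] T. S. Lim, R. S. Ooi, *Optimal couplings of Lévy processes in the class of immersion couplings*, arXiv:2606.24290.

[MV] L. Monsaingeon, D. Vorotnikov, *The Schrödinger problem on the non-commutative Fisher–Rao space*, arXiv:2007.09042.

[T] E. C. Titchmarsh, *The zeros of certain integral functions*, Proc. London Math. Soc. (2) 25 (1926).

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
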